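\documentclass[journal,a4paper,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newenvironment{example}[1]{\par\medskip\noindent\textbf{#1}\ }{\hfill$\square$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\M}{\mathrm{M}}

\begin{document}

\title{A Short Proof of the Sub-Packetization Bound for\\ Minimum Storage Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage system built on an $(n,k)$ MDS array code keeps a vector of length $\ell$ on each of $n$ disks and survives the loss of any $r=n-k$ of them. The code has optimal bandwidth if each systematic disk can be rebuilt from $\ell/r$ symbols sent by every other disk. How large can $k$ be for given $\ell$ and $r$? Goparaju, Tamo and Calderbank gave a bound of order $\log^2\ell$ for fixed $r$, and Alrabiah and Guruswami improved it to order $\log\ell$. We give a shorter proof of both results, with no loss in the constants. Like Alrabiah and Guruswami, we count the matrices that preserve a growing list of subspaces, but we let these matrices act on all the parity disks together. The decay of the count then follows from a single fact: a matrix that vanishes on a subspace, maps into that subspace, and preserves a complement of it is zero. Starting from the definition of repair, we obtain $\ell^2\ge\left(r^2/(r^2-r+1)\right)^k$ over every field, and hence $k\le 2(\log_2\ell)(\lfloor\log_\delta\ell\rfloor+1)$, where $\delta=r/(r-1)$.
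\end{abstract}

\section{Introduction}\label{sec:intro}
Storage systems guard against disk failures by coding across disks. An $(n,k,\ell)$ Maximum Distance Separable (MDS) array code spreads $k\ell$ data symbols over $n$ disks, or nodes, with $\ell$ symbols on each, so that any $k$ nodes determine the data. A single failed node can therefore be rebuilt by downloading $k\ell$ symbols, but far fewer may suffice. Dimakis et al.~\cite{DGWWR10} showed that the least one can hope for is
\[
\frac{n-1}{r}\,\ell \ \text{ symbols},\qquad r=n-k,
\]
which amounts to $\ell/r$ symbols from each survivor. Codes that meet this bound are known as \emph{optimal bandwidth} or \emph{minimum storage regenerating} (MSR) codes. We consider linear codes with linear exact repair, and we require optimal repair only of the $k$ systematic nodes.

\begin{example}{Example 1. A $(4,2,2)$ code over any field.}
Let the four nodes store the columns
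\[
v_1=\begin{pmatrix}a_1\\a_2\end{pmatrix},\quad
v_2=\begin{pmatrix}b_1\\b_2\end{pmatrix},\quad
v_3=\begin{pmatrix}a_1+b_1\\a_2+b_2\end{pmatrix},\quad
v_4=\begin{pmatrix}a_1+a_2+b_1\\a_2+b_1+b_2\end{pmatrix}.
\]
Any two of them determine the data. Node $1$ can be rebuilt from the top symbols of the other three nodes, and node $2$ from the bottom symbols of the other three. Each repair costs three symbols instead of four.
\end{example}

\subsection{Bounds on Sub-Packetization}
The length $\ell$ is called the \emph{sub-packetization}. It can be small when the rate $k/n$ is low \cite{RSK11}. For a fixed number $r\ge2$ of parity nodes, the construction of Wang, Tamo and Bruck \cite{WTB12} reaches $k=(r+1)\log_r\ell$. Tamo, Wang and Bruck \cite{TWB14} conjectured that logarithmic growth is the best possible, and proved an upper bound exponential in $\ell$. They also showed that, at the cost of one node, the repairing subspaces can be made independent of the helper node.

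Using this reduction, Goparaju, Tamo and Calderbank \cite[Theorems 8 and 11]{GTC14} proved that a code with $k$ systematic nodes satisfies
\begin{equation}\label{eq:gtc}
k-1\;\le\;2(\log_2\ell)\left(\lfloor\log_\delta\ell\rfloor+1\right),\qquad \delta=\frac{r}{r-1}.
\end{equation}
They divide the nodes into groups whose repairing subspaces span $\F^\ell$, and build from the groups a large set of linearly independent matrix products. Huang, Parampalli and Xian \cite{HPX16} refined this approach.

Alrabiah and Guruswami \cite{AG21} then proved the conjecture, in the form
\begin{equation}\label{eq:ag}
\ell^2\;\ge\;\gamma^{\,k-1},\qquad \gamma=\frac{r^2}{r^2-r+1}.
\end{equation}
(Their conference version has a weaker constant.) Theirs is the simplest earlier argument that we know, and the closest to ours. Its central idea is that the space of matrices preserving the first $m$ repairing subspaces shrinks geometrically in dimension as $m$ grows. To obtain the factor $\gamma$, they apply the reduction of \cite{TWB14}, prove two dimension inequalities by induction, and use them to estimate the total dimension of $r^2$ isomorphic auxiliary spaces of maps.

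\subsection{Our Contribution}
We keep the idea of counting subspace-preserving matrices, which is due to \cite{AG21}, and change the space on which the matrices act. Ours act on $\F^{r\ell}$, the joint contents of the $r$ parity nodes. There one can write down an explicit space of matrices that preserve the earlier subspaces, and of which only the zero matrix preserves the next one. Its dimension gives the factor $\gamma$ immediately. The reduction, the two inductive lemmas and the summation over auxiliary spaces all drop out.

Section~\ref{sec:problem} derives two subspace properties from the definition of repair, and Section~\ref{sec:step} proves the one dimension estimate that we need. Section~\ref{sec:bound} combines them to give
\[
\ell^2\ge\gamma^{\,k},
\]
and deduces that, for all $r\ge2$ and all $\ell$,
\[
k\le 2(\log_2\ell)\left(\lfloor\log_\delta\ell\rfloor+1\right).
\]
These contain \eqref{eq:ag} and \eqref{eq:gtc}. The gain of one node comes from rounding a dimension up to an integer, and the same rounding could be applied in \cite{AG21}. Our contribution is the proof, which uses no outside result beyond elementary linear algebra.

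\section{Problem Setting}\label{sec:problem}
Let $\F$ be a field, let $r=n-k\ge2$ divide $\ell$, and write $[k]=\{1,\ldots,k\}$. The systematic nodes hold arbitrary column vectors $v_1,\ldots,v_k\in\F^\ell$, and the parity nodes hold
\[
v_{k+t}=\sum_{j=1}^kA_{t,j}v_j,\qquad t\in[r],
\]
where the $A_{t,j}$ are $\ell\times\ell$ matrices. The code is MDS if any $k$ nodes determine the data. In that case every $A_{t,j}$ is invertible, because node $k+t$ and the systematic nodes other than $j$ must determine $v_j$.

The code has optimal bandwidth if, for each $i\in[k]$, there are $(\ell/r)\times\ell$ matrices $S_{i,j}$, $j\in[n]\setminus\{i\}$, such that the transmitted vectors $S_{i,j}v_j$ determine $v_i$. Comparison with the zero codeword gives the only consequence that we use:
\begin{equation}\label{eq:repair}
S_{i,j}v_j=0\ \text{ for all } j\ne i\quad\Longrightarrow\quad v_i=0.
\end{equation}

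We stack the parity vectors into a single column in $\F^{r\ell}=(\F^\ell)^r$, and define
\begin{align*}
L_{i,j}&=\ker S_{i,j}, & K_i&=L_{i,k+1}\times\cdots\times L_{i,k+r},\\
D_j&=\operatorname{diag}(A_{1,j},\ldots,A_{r,j}), & \Delta&=\{(x,\ldots,x):x\in\F^\ell\}.
\end{align*}
Thus $K_i$ consists of the parity contents that transmit only zeros in the repair of node $i$. The matrix $D_j$ is invertible, and node $j$ contributes $D_j(v_j,\ldots,v_j)\in D_j\Delta$ to the parities. We write $L^r$ for the product $L\times\cdots\times L$ of $r$ copies of a subspace $L$.

The next theorem is the familiar pair of interference alignment conditions (see \cite{WTB12,TWB14}), stated for kernels instead of row spaces. We include the proof.

\begin{thm}\label{thm:props}
In an optimal bandwidth MDS code, for every $i\in[k]$,
\begin{align}
K_i\oplus D_i\Delta&=\F^{r\ell},\quad\text{and}\label{eq:complement}\\
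K_i&=D_j(L_{i,j})^r\quad\text{for all } j\in[k]\setminus\{i\}.\label{eq:aligned}
\end{align}
\end{thm}
\begin{IEEEproof}
Each $L_{i,j}$ has dimension at least $\ell-\ell/r$, so $\dim K_i\ge r\ell-\ell$. If $D_i(y,\ldots,y)\in K_i$, then the codeword with $v_i=y$ and all other data zero transmits only zeros, and $y=0$ by \eqref{eq:repair}. Hence $K_i\cap D_i\Delta=\{0\}$. Since $\dim D_i\Delta=\ell$, we get \eqref{eq:complement} and $\dim K_i=r\ell-\ell$.

Let $x\in L_{i,j}$. By \eqref{eq:complement}, there is a $y$ with $D_j(x,\ldots,x)+D_i(y,\ldots,y)\in K_i$. The codeword with $v_j=x$, $v_i=y$ and all other data zero transmits only zeros, so again $y=0$. Thus $A_{t,j}L_{i,j}\subseteq L_{i,k+t}$ for every $t$, that is, $D_j(L_{i,j})^r\subseteq K_i$. The left side has dimension at least $r\ell-\ell$, so equality holds.
\end{IEEEproof}

\begin{example}{Example 1 (continued).}
In the repair of node $1$, every helper sends its top symbol, so $K_1$ consists of the vectors $(0,x,0,y)$. It is a complement of $D_1\Delta=\{(a_1,a_2,a_1+a_2,a_2)\}$. It also equals $(L_{1,2})^2$, and $D_2$ fixes each of its vectors.
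\end{example}

\section{Primer: Block Matrices That Preserve a Complement}\label{sec:step}
A matrix $X$ \emph{preserves} a subspace $K$ if $XK\subseteq K$. For a linear space $\cB$ of $\ell\times\ell$ matrices, let $\M_r(\cB)$ be the space of $r\times r$ block matrices with all blocks in $\cB$. It has dimension $r^2\dim\cB$.

The idea is visible with two parity nodes. The matrices
\[
\begin{pmatrix}B&-B\\B&-B\end{pmatrix},\qquad B\in\cB,
\]
account for a quarter of the dimension of $\M_2(\cB)$. They vanish on $\Delta$ and map into $\Delta$, so none of them except zero can preserve a complement of $\Delta$. (In Lie theory this is the standard fact that a parabolic subalgebra meets the opposite nilradical trivially.) The general case is no harder.

\begin{thm}\label{thm:step}
Suppose that $K\oplus\Delta=\F^{r\ell}$. Then the members of $\M_r(\cB)$ that preserve $K$ form a subspace of dimension at most $(r^2-r+1)\dim\cB$.
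\end{thm}
\begin{IEEEproof}
Let $\cN\subseteq\M_r(\cB)$ be the space of matrices
\[
X=\begin{pmatrix}B_1&\cdots&B_r\\ \vdots&&\vdots\\ B_1&\cdots&B_r\end{pmatrix},
\qquad B_t\in\cB,\quad B_1+\cdots+B_r=0.
\]
Its dimension is $(r-1)\dim\cB$. Every $X\in\cN$ maps $\F^{r\ell}$ into $\Delta$ and vanishes on $\Delta$. If $X$ also preserves $K$, then $XK\subseteq K\cap\Delta=\{0\}$, so $X$ vanishes on $K+\Delta=\F^{r\ell}$. The subspace in the statement therefore meets $\cN$ only in zero, and its dimension is at most $r^2\dim\cB-(r-1)\dim\cB$.
\end{IEEEproof}

\section{Adding Up: The Exponential and Log-Squared Bounds}\label{sec:bound}
We now apply Theorem~\ref{thm:step} to one node after another, each time in the coordinates given by that node's matrix $D_m$. This change of coordinates is the usual normalization of encoding matrices to the identity (compare \cite{TWB14,GTC14}), made afresh at every step. Note that $\gamma=r^2/(r^2-r+1)$ satisfies $1<\gamma\le4/3$, the upper bound being equivalent to $(r-2)^2\ge0$.

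\begin{thm}\label{thm:exp}
Every optimal bandwidth $(k+r,k,\ell)$ MDS code with $r\ge2$ satisfies $\ell^2\ge\gamma^{\,k}$ and $\ell^2\ge k$.
\end{thm}
\begin{IEEEproof}
For $0\le m\le k$, let $\cE_m$ be the space of $r\ell\times r\ell$ matrices that preserve $K_i$ for all $i\le m$. For $m\in[k]$, let $\cB_m$ be the space of $\ell\times\ell$ matrices that preserve $L_{i,m}$ for all $i<m$, and put $d_m=\dim\cB_m$. Then $d_1=\ell^2$, and $d_m\ge1$ because $\cB_m$ contains the identity.

Fix $m\in[k]$. For $i<m$ we have $D_m^{-1}K_i=(L_{i,m})^r$ by \eqref{eq:aligned}. A block matrix preserves $L^r$ exactly when each of its blocks preserves $L$, as one sees by applying it to vectors with a single nonzero block. Hence
\[
D_m^{-1}\,\cE_{m-1}\,D_m=\M_r(\cB_m).
\]
The same conjugation takes $\cE_m$ to the members of $\M_r(\cB_m)$ that preserve $D_m^{-1}K_m$, which is a complement of $\Delta$ by \eqref{eq:complement}. With Theorem~\ref{thm:step}, this gives
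\[
\dim\cE_{m-1}=r^2d_m\qquad\text{and}\qquad\dim\cE_m\le(r^2-r+1)\,d_m.
\]
Using the equality at $m+1$ and the inequality at $m$, we obtain
\begin{equation}\label{eq:decay}
d_m\ge\gamma\,d_{m+1},\qquad 1\le m<k.
\end{equation}

In particular, $\ell^2=d_1>\cdots>d_k\ge1$ are integers, so $\ell^2\ge k$. If $k\ge2$, then $d_{k-1}\ge2>\gamma^2$, and \eqref{eq:decay} gives $\ell^2\ge\gamma^{\,k-2}d_{k-1}\ge\gamma^{\,k}$. If $k=1$, then $\ell^2\ge r^2>\gamma$.
\end{IEEEproof}

\smallskip
The main theorem of \cite{GTC14} now follows by comparing constants.

\begin{thm}\label{thm:logsq}
Every optimal bandwidth $(k+r,k,\ell)$ MDS code with $r\ge2$ satisfies
\[
k\le2(\log_2\ell)\left(\lfloor\log_\delta\ell\rfloor+1\right),\qquad\text{where }\ \delta=\frac{r}{r-1}.
\]
\end{thm}
\begin{IEEEproof}
Put $T=\lfloor\log_\delta\ell\rfloor+1$. Whenever $\gamma^T\ge2$, Theorem~\ref{thm:exp} gives $2^{k/T}\le\gamma^{\,k}\le\ell^2$, which is the claim.

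Suppose that $\ell\ge4$. By Bernoulli's inequality, $(1-1/r)^{r/2}\ge1/2$, so $\delta^r\le4\le\ell$ and $T\ge r+1$. Also,
\[
\gamma=1+\frac{r-1}{r^2-r+1}\ge1+\frac{r-1}{r^2-1}=1+\frac1{r+1},
\]
so $\gamma^T\ge\gamma^{\,r+1}\ge2$, again by Bernoulli's inequality.

Since $r$ divides $\ell$, only two cases remain. If $\ell=r=3$, then $T=3$ and $\gamma^T=729/343>2$. If $\ell=r=2$, then the claim is $k\le4$, which is the bound $k\le\ell^2$ of Theorem~\ref{thm:exp}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
The log-squared bound of \cite{GTC14} and the exponential bound of \cite{AG21} both follow from one count in the joint space of the parity nodes. The matrices that preserve $K_1,\ldots,K_{m-1}$ form a full space of $r\times r$ block matrices, and preserving $K_m$ as well costs at least $r-1$ of its $r^2$ blocks' worth of dimension. The MDS property enters only through the invertibility of the individual matrices $A_{t,j}$. For $\ell=r=2$, the resulting bound $k\le4$ is attained by the $(6,4,2)$ code in \cite{TWB14}.

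\emph{Open Problems:} Theorem~\ref{thm:exp} gives $k=O(r\log\ell)$, which exceeds the length of the construction in \cite{WTB12} by a factor of order $\log r$. Alrabiah and Guruswami conjecture that $k\le(r+1)\log_r\ell+O(1)$, and our argument does not narrow this gap. Theorem~\ref{thm:step} holds with equality when $\cB$ is the space of all $\ell\times\ell$ matrices, so any improvement along these lines must use more about the later spaces $\cB_m$ than their dimensions.

\end{document}
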